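\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\vb}{\bar v}

\begin{document}

\title[The Hurewicz image of Real bordism]{The $RO(C_2)$-graded Hurewicz image of Real bordism and the Kervaire invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $RO(C_2)$-graded Hurewicz images of $MU_\bbR$ and $BP_\bbR\langle n\rangle$ at all heights. In coweights congruent to $1$ or $2$ modulo $4$, we show that above height one the Hurewicz map is computed by the Adams--Novikov $2$-line invariant of the underlying class. Outside a sparse set of bidegrees at height three, this part of the image consists of one $v_2$-periodic pattern and the Kervaire classes. As a consequence, we determine the classical Hurewicz image of $MU_\bbR^{C_2}$ in every stem congruent to $1$ or $2$ modulo $4$. We also show that classes which factor through a type $n$ complex can be detected at height $n$ in at most $n+1$ residue classes of coweights modulo $2^{n+1}$, and that the $\mu$-families have no periodic analogue at any height $n\geq3$.
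\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solution of the Kervaire invariant problem by Hill, Hopkins, and Ravenel \cite{HHR} made Real bordism a basic tool for the study of the stable stems. Their detecting spectrum is built from the $C_2$-spectrum $MU_\bbR$, whose $2$-local summand $BP_\bbR$ was computed by Hu and Kriz \cite{HK}. Li, Shi, Wang, and Xu \cite{LSWX} later proved that the fixed points of $MU_\bbR$ already detect the Hopf maps, the Kervaire classes, and the $\bar\kappa$-family. Much less is known about what Real bordism does \emph{not} detect.

The Hurewicz images of $MU_\bbR$ and of all the truncations $BP_\bbR\langle n\rangle$ are determined by the image of the unit map
\[
\iota\colon \pi_\star^{C_2}S^{0,0}\longrightarrow \pi_\star^{C_2}BP_\bbR .
\]
For $BP_\bbR\langle0\rangle=H\underline{\bbZ}$, the image is governed by vector fields on spheres \cite{GLL}; see also \cite{ABBW}. For $BP_\bbR\langle1\rangle=k\bbR$, it was determined by Ma, Shi, Xu, Yang, and Zhang \cite{MSXYZ}, who found equivariant refinements of the $\mu$-families and constructed a periodicity operator. They ask three questions about the higher truncations. Is there a geometric condition that plays the role of vector fields? Which new classes are detected? Do higher periodicity operators produce detected families?

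In this paper, we address these questions at all heights simultaneously. We treat the first two in half of the coweights, and the third in arbitrary coweight.

As in \cite{MSXYZ}, the bidegree $(s,w)$ stands for $(s-w)+w\sigma$, with \emph{stem} $s$, \emph{weight} $w$, and \emph{coweight} $s-w$. We write $\Res x\in\pi_sS^0$ for the class underlying $x\in\pi_{s,w}S^{0,0}$. Everything is $2$-local. Call $(s,w)$ \emph{exceptional} if
\[
s-2w\equiv14\pmod{32}\qquad\text{and}\qquad s\in\{126\}\cup\{9\cdot8^i-2\mid i\geq1\}.
\]

\begin{theorem}[Theorem~\ref{thm:image}]\label{thm:main}
Suppose that $s-w\equiv1,2\pmod4$ and that $(s,w)$ is not exceptional. Then $\im(\iota)_{s,w}=0$ for $s<0$, and for $s\geq0$,
\[
\im(\iota)_{s,w}=\begin{cases}
\bbZ_{(2)} & \text{if } s=0 \text{ and } w\equiv2\pmod 4,\\
\bbF_2 & \text{if } s\equiv0,1\pmod 8 \text{ and } s-w\equiv1\pmod4,\\
\bbF_2 & \text{if } s\equiv2\pmod 8 \text{ and } s-w\equiv2\pmod4,\\
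\bbF_2 & \text{if } s\equiv6\pmod{48},\ 8\mid w, \text{ and some } \Res x\\
 &\quad\text{maps to a generator of } \pi_s\tmf,\\
\bbF_2 & \text{if } s\in\{14,30,62,126\},\ (s+2)\mid w, \text{ and some } \Res x\\
 &\quad\text{has Kervaire invariant one},\\
0&\text{otherwise.}
\end{cases}
\]
Here $x$ ranges over $\pi_{s,w}S^{0,0}$. The conditions on $\Res x$ are satisfied whenever $w$ is divisible by a power of $2$ that depends only on $s$.
\end{theorem}

The first three lines are seen by $k\bbR$ and are due to \cite{GLL,MSXYZ}. The fourth line has height two, and the fifth has heights three to six. In the bidegrees of the fifth line, $\iota(x)$ is exactly the Kervaire invariant of $\Res x$. No exceptional bidegree has weight zero, so the answer in integer degrees is complete.

\begin{cor}\label{cor:integer}
Let $s>0$ and $s\equiv1,2\pmod4$. The image of $\pi_sS^0\to\pi_sMU_\bbR^{C_2}$ is $\bbZ/2$ if
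\[
s\equiv1,2\pmod 8,\qquad s\equiv6\pmod{48},\qquad\text{or}\qquad s\in\{14,30,62,126\},
\]
and it is zero otherwise.
\end{cor}

The detection of the Kervaire classes in weight zero is due to \cite{LSWX}, and that of the classes in stems $48l+6$ can be extracted from \cite{MR,BMQ}. The main new content is that nothing else is detected, at any height.

Our starting point is Hu's computation of the primitives of $\pi_\star BP_\bbR$ \cite{Hu}. It shows that $\iota(x)$ is a linear combination of the classes $\rho^e$ and $2\tau^{2j}$, and of the monomials
\begin{equation}\label{eq:monomial}
\vb_n^{\,k}\tau^{2^{n+1}j}\rho^e,\qquad n,k\geq1,\quad j\in\bbZ,\quad 2^n-1\leq e\leq 2^{n+1}-2 .
\end{equation}
We say that \eqref{eq:monomial} has \emph{height} $n$, and that it \emph{occurs} in $\iota(x)$ if its coefficient is nonzero. This leaves infinitely many candidates at each height. We relate them to a classical invariant. A class $\alpha$ in a positive even stem defines an element $f(\alpha)$ on the Adams--Novikov $2$-line. Let $f_n(\alpha)$ be its image in $\Ext^2_{BP_*BP}(BP_*,v_n^{-1}BP_*/I_n)$.

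\begin{theorem}\label{thm:formula}
Let $n,k\geq2$ and $j\in\bbZ$. Let $x\in\pi_\star S^{0,0}$ lie in the bidegree of $\vb_n^{\,k}\tau^{2^{n+1}j}\rho^{2^{n+1}-2}$, and let $c(x)\in\bbF_2$ be the coefficient of this monomial in $\iota(x)$. Then
\[
f_n(\Res x)=c(x)\binom k2 v_n^{k-2}h^2,\qquad\text{where } h=[t_1^{2^{n-1}}].
\]
Moreover, $h^2\neq0$.
\end{theorem}

The binomial coefficient is odd precisely in coweights $1$ and $2$ modulo $4$. Theorem~\ref{thm:main} then follows from Shimomura's computation of the $2$-line, the Hurewicz image of $\tmf$, and the solution of the Kervaire invariant problem.

We turn to the third question. The operator of \cite{MSXYZ} comes from an equivariant self map of the Moore spectrum with trivial action. Its analogues at height $n$ come from equivariant self maps of type $n$ complexes, and every class that they produce satisfies the hypothesis of the next theorem.

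\begin{theorem}\label{thm:periodic}
Let $n\geq1$. Suppose that $x\in\pi_{s,w}S^{0,0}$ factors through $Z\wedge Y$, where $Z$ is any $C_2$-spectrum and $Y$ is a finite spectrum of type at least $n$ with trivial action. If the height $n$ monomial \eqref{eq:monomial} occurs in $\iota(x)$, then $e\geq2^{n+1}-2-n$ and
\[
s-w\equiv-r\pmod{2^{n+1}}\qquad\text{for some } 2\leq r\leq n+2 .
\]
If $n=2$, then $r\neq3$. If $n\geq3$, then $r\equiv0,1\pmod 4$.
\end{theorem}

For $n\leq2$ every permitted residue is realized (Remark~\ref{rmk:sharp}). The $\mu$-families are the cases $k\equiv1,2\pmod{2^{n+1}}$ at height $n=1$. At height two only the second of these has a periodic analogue, and for $n\geq3$ neither does.

\subsection*{Future Directions}
These results do not determine the whole Hurewicz image. Three problems remain.
\begin{enumerate}
\item Theorem~\ref{thm:formula} gives no information about $c(x)$ in coweights $0$ and $3$ modulo $4$. These coweights contain the $\bar\kappa$-family and the vector field classes of height at least two.
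\item We do not decide whether the image is $0$ or $\bbF_2$ in the exceptional bidegrees. We also do not find all the weights in which the conditions on $\Res x$ in Theorem~\ref{thm:main} hold.
\item Is any residue permitted by Theorem~\ref{thm:periodic} realized for $n\geq3$? For $n=3,4,5$, only $r=4$ and $r=5$ are left.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:prelim} collects the facts about $BP_\bbR$ that we need. Theorems~\ref{thm:formula} and~\ref{thm:main} are proved in Section~\ref{sec:image}, and Theorem~\ref{thm:periodic} in Section~\ref{sec:periodic}.

\section{Preliminaries}\label{sec:prelim}

We write $\pi_{s,w}X$ for the equivariant homotopy groups of a $C_2$-spectrum $X$, and $X_*$ for its underlying homotopy groups. The \emph{Chow degree} of $(s,w)$ is $s-2w$. The Euler class $\rho\in\pi_{-1,-1}S^{0,0}$ fits into the exact sequence
\begin{equation}\label{eq:les}
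\pi_{s+1,w+1}X\xrightarrow{\rho}\pi_{s,w}X\xrightarrow{\Res}X_s\xrightarrow{\tr}\pi_{s,w+1}X\xrightarrow{\rho}\pi_{s-1,w}X .
\end{equation}
We abbreviate $M=MU_\bbR$. This is a commutative ring spectrum, and $BP_\bbR$ is a retract of it by maps of homotopy ring spectra. We put $v_0=\vb_0=2$ and $I_n=(v_0,\dots,v_{n-1})$, and write $\nu_2$ for the $2$-adic valuation.

\begin{prop}[{\cite{HK}, \cite[Appendix]{GM}}]\label{prop:HK}
The ring $\pi_\star BP_\bbR$ is the subring of
\[
\bbZ_{(2)}[\rho,\tau^{\pm2},\vb_1,\vb_2,\dots]\big/\big(\vb_m\rho^{2^{m+1}-1}\mid m\geq0\big)
\]
generated by $\rho$ and the classes $\vb_m\tau^{2^{m+1}j}$ for $m\geq0$ and $j\in\bbZ$. Here $|\tau|=(0,-1)$ and $|\vb_m|=(2^{m+1}-2,2^m-1)$. The differentials in the homotopy fixed point spectral sequences of $BP_\bbR$ and $M$ are generated by $d_{2^{m+1}-1}(\tau^{2^m})=\vb_m\rho^{2^{m+1}-1}$ for $m\geq1$.
\end{prop}

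The Chow degrees of $\vb_m$, $\rho$, and $\tau$ are $0$, $1$, and $2$. We identify the part of Chow degree $0$ with $BP_*$ by restriction. For $e\geq0$, define $m(e)$ by $2^{m(e)}-1\leq e\leq2^{m(e)+1}-2$. Put $J_0=BP_*$, and $J_i=I_{\nu_2(i)}$ for $i\neq0$. Then
\begin{equation}\label{eq:sum}
\pi_\star BP_\bbR=\bigoplus_{e\geq0}\ \bigoplus_{2^{m(e)+1}\mid i}\big(J_i/I_{m(e)}\big)\,\tau^i\rho^e .
\end{equation}
In each summand, $e$ is the least nonnegative residue of the Chow degree modulo $2^{m(e)+2}$.

Call $T$ \emph{flat} if it is a smash power of $BP_\bbR$, of $M$, or of $M[\vb_n^{-1}]$. By the Real Thom isomorphism \cite{HK}, we then have $\pi_\star T=\pi_\star BP_\bbR\otimes_{BP_*}T_*$ with $T_*$ flat over $BP_*$. Thus \eqref{eq:sum} holds for $T$, with $T_*$ in place of $BP_*$. In $M[\vb_n^{-1}]$, the class $\tau^{2^{n+1}}$ is a unit and $\rho^{2^{n+1}-1}=0$.

\begin{lemma}\label{lem:gap}
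Let $T$ be flat, $n\geq1$, and $e\in\{2^{n+1}-3,\,2^{n+1}-2\}$. The part of $\pi_\star T$ in Chow degree $e+2^{n+2}j$ is annihilated by $I_n$. If $j=0$, or if $\vb_n$ is invertible in $T$, it equals $(T_*/I_n)\tau^{2^{n+1}j}\rho^e$.
\end{lemma}

\begin{proof}
For $m<n$, the residue of this Chow degree modulo $2^{m+2}$ is at least $2^{m+2}-3>2^{m+1}-2$. So only summands of \eqref{eq:sum} with $m\geq n$ contribute. Those with $m>n$ are annihilated by $\vb_n$, and there are none if $j=0$.
\end{proof}

The following is due to Hu \cite{Hu}. We include a proof because we also need the formula for $\eta_R$.

\begin{lemma}\label{lem:Hu}
The right unit $\eta_R\colon\pi_\star BP_\bbR\to\pi_\star(BP_\bbR\wedge BP_\bbR)$ sends $g\tau^i\rho^e$ to $\eta_R(g)\tau^i\rho^e$. Every element of $\im(\iota)$ is a linear combination of the classes $\rho^e$, the classes $2\tau^{2j}$, and the monomials \eqref{eq:monomial}.
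\end{lemma}

\begin{proof}
It suffices to check the formula on the generators $\vb_m\tau^i$ with $2^{m+1}\mid i$. The difference of the two sides restricts to zero, so it lies in summands with $e>0$. It is also annihilated by $\rho^{2^{m+1}-1}$. Its Chow degree is divisible by $2^{m+2}$, so in these summands $m(e)>m$ and $2^{m+2}\mid e$. Hence $m(e+2^{m+1}-1)=m(e)$, and $\rho^{2^{m+1}-1}$ acts injectively on them. The difference therefore vanishes.

Thus \eqref{eq:sum} is a sum of $BP_*BP$-comodules, and each component of $\iota(x)$ is primitive. By the theorem of Landweber and Morava \cite[Theorem~4.3.2]{Rav}, the primitives of $BP_*/I_m$ are $\bbZ_{(2)}$ for $m=0$ and $\bbF_2[v_m]$ for $m\geq1$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $i\geq0$ and $r=2^{i+1}-1$.
\begin{enumerate}
\item For $j\in\bbZ$, the transfer $\tr(1)\in\pi_{0,\,1-2^i-2^{i+1}j}BP_\bbR$ is an odd multiple of $\vb_i\tau^{2^{i+1}j}\rho^{r-1}$.
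\item There is a class $\kappa_i\in\pi_{0,-2^i}(M/\vb_i)$ whose boundary in $\pi_\star M$ is $\rho^r$. For any such class, $\Res\kappa_i$ is an odd multiple of $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:les}, the kernel of $\rho$ in this bidegree is generated by $\tr(1)$. The stated monomial lies in the kernel and is not twice an element of it.

(2) By (1), $\tr(1)\in\pi_{0,1-2^i}M$ is nonzero and maps to zero in $M/\vb_i$. So some $\kappa\in\pi_{0,-2^i}(M/\vb_i)$ restricts to $1$, while no element of $\pi_{0,-2^i}M$ has odd restriction. It follows that the boundary of $\kappa$ is nonzero. It lies in $\pi_{-r,-r}M=\bbF_2\{\rho^r\}$. Any other class with this boundary differs from $\kappa$ by a class from $M$.
\end{proof}

\begin{rmk}
The classes $\rho$ and $\tau$ are called $a_\sigma$ and $u_\sigma$ in \cite{HHR,LSWX}. The monomials \eqref{eq:monomial} do not depend on the choice of the generators $v_n$, since $v_n$ is well defined modulo $I_n$.
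\end{rmk}

\section{The Hurewicz image of \texorpdfstring{$BP_\bbR$}{BPR}}\label{sec:image}

Here is Theorem~\ref{thm:main} with explicit generators.

\begin{theorem}\label{thm:image}
Let $x\in\pi_{s,w}S^{0,0}$ with $s-w\equiv1,2\pmod4$.
\begin{enumerate}
\item If $(s,w)$ is not exceptional, then $\iota(x)$ is zero or a multiple of a single monomial in Table~\ref{table}.
\item The monomials of heights $0$ and $1$ in Table~\ref{table} are in the Hurewicz image.
\item In the bidegrees of the height two row, $\iota(x)\neq0$ if and only if $\Res x$ maps to a generator of $\pi_s\tmf$. In those of the last row, $\iota(x)\neq0$ if and only if $\Res x$ has Kervaire invariant one. In both cases such an $x$ exists when $w$ is divisible by a power of $2$ depending only on $s$.
\item If $(s,w)$ is exceptional, then $\iota(x)$ is a monomial of height three if $f_3(\Res x)\neq0$, and is zero otherwise.
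\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
height & monomial & $(s,w)$\\ \hline
$0$ & $2\tau^{4j+2}$ & $(0,\,-4j-2)$\\
$1$ & $\vb_1^{4l+1}\tau^{4j}\rho^{1+\epsilon}$ & $(8l+1-\epsilon,\,4l-4j-\epsilon)$\\
$1$ & $\vb_1^{4l+2}\tau^{4j}\rho^{2}$ & $(8l+2,\,4l-4j)$\\
$2$ & $\vb_2^{8l+2}\tau^{8j}\rho^{6}$ & $(48l+6,\,24l-8j)$\\
$3\leq n\leq6$ & $\vb_n^{2}\tau^{2^{n+1}j}\rho^{2^{n+1}-2}$ & $(2^{n+1}-2,\,-2^{n+1}j)$\\ \hline
\end{tabular}
\medskip
\caption{Generators in coweights $1$ and $2$ modulo $4$. Here $l\geq0$, $j\in\bbZ$, and $\epsilon\in\{0,1\}$.}
\label{table}
\end{table}

Fix $n\geq2$, and put
\[
N=2^{n+1}-2=|v_n|,\qquad R=M[\vb_n^{-1}],\qquad z=\rho^{N-1}.
\]
For a $BP_*BP$-comodule $C$, we write $H^*(C)=\Ext^*_{BP_*BP}(BP_*,C)$.

\subsection{A Toda bracket}
Let $T$ be flat, and let $g,g'\in I_nT_*$. Both classes annihilate $z$. The two resulting nullhomotopies of $g\wedge z\wedge g'$, followed by the multiplication of $T$, define the Toda bracket $\langle g,z,g'\rangle$. Since $z$ comes from the sphere, this uses only the homotopy ring structure of $T$. The bracket lies in Chow degree $N$, which is annihilated by $I_n$. So it has no indeterminacy, and it is $T_*$-bilinear in $g$ and $g'$.

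The next lemma is a Real counterpart of Strickland's computation of the obstruction to commutativity of $MU/v_{n-1}$ \cite{Str}.

\begin{lemma}\label{lem:bracket}
Let $0\leq a,b\leq n-1$. Then $\langle\vb_a,z,\vb_b\rangle=\vb_n\rho^N$ if $a=b=n-1$, and the bracket is zero otherwise.
\end{lemma}

\begin{proof}
We may take $T=BP_\bbR$. The bracket has the form $g\rho^N$, where $g\in BP_*/I_n$ has degree $2^{a+1}+2^{b+1}-2$. Unless $a=b=n-1$, this degree is strictly between $0$ and $|v_n|$, and so $g=0$.

Put $v=\vb_{n-1}$. Choose a nullhomotopy of $v\rho^{2^n-1}$. It determines an element $\beta\in\langle v,\rho^{2^n-1},v\rangle$ of stem $2^n-2$ and Chow degree $2^n$. By \eqref{eq:sum},
\[
\beta=\epsilon\,\vb_n\rho^{2^n}+g'\tau^{2^{n-1}},\qquad\epsilon\in\bbF_2,\quad g'\in I_{n-1},\quad|g'|=|v_{n-1}|.
\]
Multiplying by $\rho^{2^n-2}$ gives $\langle v,z,v\rangle=\epsilon\,\vb_n\rho^N$. We must show that $\epsilon=1$.

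The nullhomotopy also determines a class $\kappa=\kappa_{n-1}\in\pi_{0,-2^{n-1}}(M/v)$ as in Lemma~\ref{lem:transfer}(2), and $\pm v\kappa$ is the image of $\beta$ in $\pi_\star(M/v)$. Restricting to underlying homotopy shows that $v_{n-1}$ divides $g'$. As $g'\in I_{n-1}$, it is an even multiple of $v_{n-1}$. Hence $g'\tau^{2^{n-1}}$ is a multiple of $v\cdot2\tau^{2^{n-1}}$, and it vanishes in $M/v$.

Suppose that $\epsilon=0$. Then $v\kappa=0$, so $\kappa$ extends to a map $\Sigma^{0,-2^{n-1}}M/v\to M/v$. Applying this map to $\kappa$ gives a class in $\pi_{0,-2^n}(M/v)$ with odd restriction. By \eqref{eq:les} and Lemma~\ref{lem:transfer}(1), the class $\tr(1)=\vb_n\rho^N$ then vanishes in $M/v$. So it is divisible by $v$ in $\pi_\star M$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{A differential}
For a bidegree $V$, let $G_V$ be the cosimplicial spectrum
\[
G_V^p=\big(\Sigma^{-V}R^{\wedge(p+1)}\big)^{C_2}.
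\]
The $k$-invariant between $\pi_0$ and $\pi_1$ gives the differential $d_2\colon H^0(\pi_0G_V)\to H^2(\pi_1G_V)$ of the $R$-based Adams spectral sequence. It vanishes on classes from the sphere, and it satisfies the Leibniz rule. To compute it, choose a point of $\Omega^\infty G_V^0$ representing the class, and a path $\lambda$ between the two images of this point in $\Omega^\infty G_V^1$. The three cofaces of $\lambda$ form a loop $\lambda_{01}\lambda_{12}\lambda_{02}^{-1}$, and this loop represents $d_2$.

By Lemmas~\ref{lem:gap} and~\ref{lem:Hu}, the unit $\tau^{2^{n+1}}$ is invariant, and in Chow degrees congruent to $N-1$ or $N$ modulo $2^{n+2}$ the $E_2$-page is a copy of $H^*(v_n^{-1}BP_*/I_n)$. The class $\vb_n$ itself is not invariant, so the Leibniz rule does not compute the following differential.

\begin{lemma}\label{lem:d2}
For $k\geq1$ and $u=\tau^{2^{n+1}j}$,
\[
d_2(\vb_n^{\,k}uz)=\binom k2\vb_n^{\,k-1}u\rho^Nh^2 .
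\]
\end{lemma}

\begin{proof}
For odd $w$, the class $\tr(1)\in\pi_{0,w}S^{0,0}$ restricts to $1+(-1)^w=0$, so it is divisible by $\rho$. By Lemmas~\ref{lem:transfer}(1) and~\ref{lem:gap}, all the classes $\vb_nuz\in\pi_\star R$ therefore come from the sphere. This proves the case $k=1$. The Leibniz rule now gives $d_2(u)\cdot\vb_nz=0$, and hence $d_2(u)\cdot\vb_n^{\,k}z=0$. So we may assume that $u=1$.

Choose a map representing $\vb_n$, and let $g_0,g_1,g_2$ be its three images in $R^{\wedge3}$. Choose a path $\alpha$ between the two images of $\vb_nz$ in $R^{\wedge2}$. Its cofaces are paths $\alpha_{ab}$ from $g_az$ to $g_bz$. Let $V$ be the bidegree of $\vb_n^{\,k}z$. Map the $1$-skeleton of the product cell complex $(\Delta^2)^k$ to $\Omega^\infty G^2_V$ as follows. The vertex $(a_1,\dots,a_k)$ goes to $g_{a_1}\cdots g_{a_k}z$. An edge that changes one coordinate from $a$ to $b$ goes to the product of $\alpha_{ab}$ with the other $k-1$ factors.

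The boundary of each $2$-cell defines an element of $\pi_1G_V^2$. This group is annihilated by $I_n$, so signs do not matter and each $g_a$ acts on it as $\vb_n$. There are two kinds of cells to consider.
\begin{itemize}
\item A triangle contributes $\vb_n^{\,k-1}$ times a cocycle representing $d_2(\vb_nz)=0$.
\item Consider a square $[01]\times[12]$. The paths $\alpha_{01}$ and $\alpha_{12}$ are nullhomotopies of $(g_1-g_0)z$ and $(g_2-g_1)z$. By bilinearity of the smash product, the square contributes $\vb_n^{\,k-2}\langle g_1-g_0,z,g_2-g_1\rangle$.
\end{itemize}

Applying $\alpha$ to the $k$ factors one at a time gives a path $\lambda$ between the two images of $\vb_n^{\,k}z$. Its coface $\lambda_{ab}$ is the image of the $k$-fold Alexander--Whitney diagonal of the edge $[ab]$. This diagonal is a chain map, so $\lambda_{01}\lambda_{12}\lambda_{02}^{-1}$ is the image of the boundary of the diagonal of $[012]$. The diagonal of $[012]$ is the sum of $k$ triangles and $\binom k2$ squares $[01]\times[12]$. Therefore $d_2(\vb_n^{\,k}z)$ is represented by
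\[
\binom k2\vb_n^{\,k-2}\langle g_1-g_0,\,z,\,g_2-g_1\rangle .
\]
Finally, $\eta_R(v_n)\equiv v_n+v_{n-1}t_1^{2^{n-1}}$ modulo $I_{n-1}+I_n^2$. By Lemma~\ref{lem:bracket} and bilinearity, the bracket equals $\vb_n\rho^N[t_1^{2^{n-1}}|t_1^{2^{n-1}}]$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $x\in\pi_{s,w}S^{0,0}$, where $s>0$ and $s-2w=N+2^{n+2}j$. Write the image of $x$ in $\pi_\star R$ as $\rho x'$. Then
\[
d_2(x')=\vb_n\tau^{2^{n+1}j}\rho^N\cdot f_n(\Res x).
\]
\end{lemma}

\begin{proof}
Put $G=G_{(s+1,w+1)}$ and $F=G_{(s,w)}$. There is a cofiber sequence $G\xrightarrow{\rho}F\to U$, where $U^p$ is the $s$-fold desuspension of the spectrum underlying $R^{\wedge(p+1)}$. By Lemma~\ref{lem:gap}, $\pi_0G\to\pi_0F$ is an isomorphism; in particular $x'$ exists and is unique. Since $s$ is even, $\pi_1U=0$. So the cofiber of $G_{\geq0}\to F_{\geq0}$ is $U_{\geq2}$, where the subscripts denote levelwise Postnikov covers.

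The map $F_{\geq0}\to\pi_0F=\pi_0G$ is a map under $G_{\geq0}$. Taking cofibers gives a commutative square of cosimplicial spectra
\[
\begin{array}{ccc}
F_{\geq0}&\longrightarrow&\pi_0G\\
\downarrow&&\downarrow\\
U_{\geq2}&\longrightarrow&\Sigma G_{\geq1}.
\end{array}
\]
The class $x$ defines an element of $\pi_0\operatorname{Tot}F_{\geq0}$. Consider its image in $\pi_0\operatorname{Tot}\Sigma^2\pi_1G=H^2(\pi_1G)$. Along the upper route, it is $d_2(x')$. Along the lower route, $x$ first maps to the image of $f(\Res x)$ in $H^2(\pi_2U)$, and is then carried along the connecting map $\pi_2U\to\pi_1G$. This connecting map is the transfer. By Frobenius reciprocity and Lemma~\ref{lem:transfer}(1), it is multiplication by $\vb_n\tau^{2^{n+1}j}\rho^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemmas~\ref{lem:gap} and~\ref{lem:Hu}, the image of $x$ in $\pi_\star R$ is $c(x)\vb_n^{\,k}\tau^{2^{n+1}j}\rho^N$. The formula follows by comparing Lemmas~\ref{lem:d2} and~\ref{lem:boundary}.

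The nonvanishing of $h^2$ is classical (compare \cite[Section~6.3]{Rav}); here is a short argument. Put $\bbF=\bbF_{2^n}$ and $\mathcal O=W(\bbF)\langle S\rangle/(S^n-2,\ Sa-a^\sigma S)$, and let $F^r=1+S^r\mathcal O$. The cobar complex of $v_n^{-1}BP_*/I_n$ maps to the continuous $\bbF$-valued cochains on the strict stabilizer group $F^1$. Internal degree corresponds to the weight of the conjugation action of $\bbF^\times$. The class $h$ maps to a Galois conjugate of the character $\chi(1+aS+\cdots)=a$. So if $h^2=0$, there is a continuous function $\phi\colon F^1\to\bbF$ with
\[
\phi(gg')=\phi(g)+\phi(g')+\chi(g)\chi(g'),\qquad\phi(\omega^{-1}g\omega)=\omega^2\phi(g)\quad(\omega\in\bbF^\times).
\]
Then $g\mapsto1+\chi(g)X+\phi(g)X^2$ is a homomorphism to the abelian group $(\bbF[X]/X^3)^\times$. Hence $\phi$ vanishes on commutators and is additive on $F^2$. It is nonzero on $F^2$, because $\phi(g^2)=\chi(g)^2$.

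Let $r\geq2$ be maximal with $\phi(F^r)\neq0$. The commutator of $1+S$ and $1+bS^{r-1}$ has class $b^2+b$ in $F^r/F^{r+1}=\bbF$. These classes form a subgroup of index two, so $\phi$ takes exactly one nonzero value on $F^r$. This contradicts the $\bbF^\times$-equivariance of $\phi$, since $n\geq2$.
\end{proof}

\begin{cor}\label{cor:top}
Let $n\geq2$ and $k\equiv2,3\pmod4$, and let $x$ lie in the bidegree of \eqref{eq:monomial}. This monomial occurs in $\iota(x)$ if and only if $e=N$ and $f_n(\Res x)\neq0$.
\end{cor}

\begin{proof}
For $e=N$, this is Theorem~\ref{thm:formula}. For $e<N$, apply that theorem to $\rho^{N-e}x$, whose underlying class is zero.
\end{proof}

\subsection{The Adams--Novikov 2-line}
We recall the part of Shimomura's theorem that we use. With Hazewinkel's generators, put
\[
x_0=v_2,\qquad x_1=v_2^2-v_1^2v_2^{-1}v_3,\qquad x_2=x_1^2-v_1^3v_2^3-v_1^5v_3,\qquad x_i=x_{i-1}^2\quad(i\geq3).
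\]
Put $a_0=1$, $a_1=2$, and $a_i=3\cdot2^{i-1}$ for $i\geq2$. Let $y_\ell$ denote either $v_1^\ell$ or, for even $\ell$, the element $(v_1^2-4v_1^{-1}v_2)^{\ell/2}$.

\begin{prop}[{\cite{Shi}, \cite[Sections~5.2 and~5.4]{Rav}}]\label{prop:Shimomura}
The group $H^{1,2\ell}(BP_*)$ is generated by the image $\bar\alpha_\ell$ of a primitive $y_\ell/2^e\in BP_*/2^\infty$ with $e\leq\nu_2(\ell)+2$. The group $H^{2,2t}(BP_*)$ is generated by $\alpha_1\bar\alpha_{t-1}$ and by the images of certain primitives
\[
x_i^b/2^ey_\ell\in BP_*/(2^\infty,v_1^\infty),\qquad t=3b2^i-\ell .
\]
In these primitives, $b$ is odd and positive, $1\leq e\leq i+1$, and $1\leq\ell\leq a_{i+1-e}$. Moreover, $\ell$ is even if $e\geq2$, and $\ell\leq2^i$ if $b=1$.
\end{prop}

The proof of the next lemma is a valuation estimate in the style of the detection theorem of \cite{HHR}.

\begin{lemma}\label{lem:twoline}
Let $n\geq3$, and let $\alpha\in\pi_{2t-2}S^0$ with $t>1$ and $t\equiv1\pmod{2^n-1}$.
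\begin{enumerate}
\item If $t=2^m$, then $f_n(\alpha)$ is the Kervaire invariant of $\alpha$ times $[t_1^{2^{m-1}}]^2$.
\item If $t$ is not a power of $2$, then $f_n(\alpha)=0$ unless $n=3$ and $2t=9\cdot8^i$ for some $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{order} of a Laurent monomial $c\,v_1^{b_1}v_2^{b_2}\cdots$ to be $\nu_2(c)+b_1+\dots+b_{n-1}$.

Suppose that a primitive of $BP_*/(2^\infty,v_1^\infty)$ is a sum of monomials of positive order. We claim that its image in $H^2(BP_*/I_n)$ is zero. Write it as $g/2^ev_1^L$, where $v_1^L$ is invariant modulo $2^e$ and $g\in I_n^{e+L+1}$. The cobar differential $d$ preserves powers of $I_n$. So $dg=v_1^Lg'+2^eg''$ with $g'\in I_n^{e+1}$. The image of the primitive is represented by $dg'/2^e$, which lies in $I_n$. This proves the claim. In the same way, $\bar\alpha_{t-1}$ vanishes modulo $I_n$, because $t-1\geq7$ implies $t-1>\nu_2(t-1)+2$.

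Now consider $\xi=x_i^b/2^ey_\ell$. We have $\ell\leq3\cdot2^{i-e}$, and $e\leq i$ unless $i=0$. Also, $1/y_\ell$ is $v_1^{-\ell}$ times an integral power series in $4v_1^{-3}v_2$, which has order zero. Put $q=v_1^2v_2^{-1}v_3$. Treating $q$ as a variable, expand $x_i^b=\sum_rp_rq^r$. Each monomial of $p_r$ has total degree at least $b2^i-2r$ in $v_1$ and $v_2$.

\emph{The case $n\geq4$.} Here $q$ has order $2$, so every monomial of $\xi$ has order at least
\[
B=b2^i-\ell-e .
\]
The bounds on $\ell$ and $e$ give $B>0$ if $b\geq3$ or $e\geq3$. If $b=1$ and $e=2$, then $B\leq0$ only for $(i,\ell)=(2,2)$ and $(3,6)$, where $t=10$ and $t=18$. If $b=e=1$, then $B\leq0$ only for $\ell=2^i-1$ and $\ell=2^i$, where $t=2^{i+1}+1$ and $t=2^{i+1}$. Of these four cases, only the last is compatible with $t\equiv1\pmod{2^n-1}$.

\emph{The case $n=3$.} The preceding paragraph applies to the terms with $r=0$. For $r\geq1$, note that $\partial x_i/\partial q$ is divisible by $2^{i-1}$, and hence so is $rp_r$. Thus a term $p_rq^r(4v_1^{-3}v_2)^c/2^ev_1^\ell$ of $\xi$ can be nonzero only if
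\[
\nu_2(r)\geq i-e+2c\qquad\text{and}\qquad2r<\ell+3c\leq3\cdot2^{i-e}+3c .
\]
This forces $c=0$, $r=2^{i-e}$, and $\ell>2^{i-e+1}$. Then $2^{e-1}$ divides $p_r$. Since $q$ has order $1$, the term has order at least
\[
B'=b2^i-2^{i-e}-\ell-1\geq b2^i-2^{i-e+2}-1 .
\]
This is positive if $b\geq3$ or $e\geq3$. The case $b=e=1$ does not arise, because there $\ell\leq2^i$. If $b=1$ and $e=2$, then $i\geq3$ and $\ell$ is even, so $B'\leq0$ only for $\ell=3\cdot2^{i-2}$. In that case $t=9\cdot2^{i-2}$, and $t\equiv1\pmod 7$ says that $2t/9$ is a power of $8$. This proves (2).

For $t=2^m$, we have shown that every generator vanishes modulo $I_n$, except the one given by $x_i/2v_1^{2^i}$ with $i=m-1\geq2$. This primitive differs from $v_2^{2^i}/2v_1^{2^i}$ by a primitive of positive order. The image of $v_2^{2^i}/2v_1^{2^i}$ is represented by
\[
\tfrac12\,d\big(t_1^{2^{i+1}}+v_1^{2^i}t_1^{2^i}\big)\equiv[t_1^{2^i}|t_1^{2^i}]\pmod{I_2},
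\]
whose Thom reduction is $h_m^2$. So the coefficient of this generator in $f(\alpha)$ is odd exactly when $h_m^2$ detects $\alpha$. Part (1) now follows from Browder's theorem \cite{Bro}.
\end{proof}

\subsection{Proof of the main theorem}
The existence statements rest on the following standard combination of the Kahn--Priddy theorem and James periodicity.

\begin{lemma}\label{lem:lift}
For each $s>0$ there is a power $L$ of $2$ such that $\Res\colon\pi_{s,w}S^{0,0}\to\pi_sS^0$ is surjective whenever $L\mid w$.
\end{lemma}

\begin{proof}
The transfer $\pi_s\Sigma^\infty BC_{2+}\to\pi_sS^0$ is surjective \cite{KP}. So every class in $\pi_sS^0$ underlies a composite $S^{s,0}\to S(r\sigma)_+\to S^{0,0}$, where $r=s+2$. Choose a power $L$ of $2$ such that $L$ times the tautological line bundle is trivial over $\bbR P^r$. Restricting a trivialization to $\bbR P^{r-1}$ gives an equivalence $\Sigma^{0,L}S(r\sigma)_+\simeq S(r\sigma)_+$. Its underlying map is $\pm1$, because $S^{r-1}\to S^r$ is null. Now insert powers of this equivalence into the composite.
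\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
We go through the list in Lemma~\ref{lem:Hu}. The classes $\rho^e$ have coweight zero, so they do not occur. For $n\geq2$, the coweight of \eqref{eq:monomial} is congruent to $-k$ modulo $4$. Thus $k\equiv2,3\pmod4$, and Corollary~\ref{cor:top} applies. A monomial of height $n\geq2$ can therefore occur only with $e=2^{n+1}-2$, and then
\[
s=(k-1)(2^{n+1}-2),\qquad s-2w\equiv2^{n+1}-2\pmod{2^{n+2}} .
\]
In our coweights, the classes $2\tau^{2j}$ have Chow degree $4$ modulo $8$. The monomials of height one have Chow degree $1$ or $2$ modulo $8$. All these congruences are mutually exclusive, so at most one monomial can occur in each bidegree. We treat the heights in turn.

\begin{itemize}
\item \textbf{Heights zero and one.} The classes $2\tau^{2j}$ are in the image by Lemma~\ref{lem:transfer}(1). The monomials of height one have nonzero image in $k\bbR$. By \cite[Theorem~1.1]{MSXYZ}, in coweight $1$ modulo $4$ all of them are in the Hurewicz image, and in coweight $2$ modulo $4$ exactly those with $e=2$ are.

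\item \textbf{Height two.} Here $s\equiv6,12\pmod{24}$. We use three facts about $\tmf$ from \cite{Bau,BR}. Its Adams--Novikov $2$-line vanishes in stems $s\equiv12\pmod{24}$. We have $\pi_s\tmf=0$ for $s\equiv30\pmod{48}$. Finally, $\pi_{48l+6}\tmf$ is a cyclic $c_4$-power torsion group, with generator detected by $\nu^2\Delta^{2l}$.

The subgroup $Q_8$ of automorphisms of the supersingular elliptic curve surjects onto $F^1/F^2=\bbF_4$. Squaring is injective on $H^1(Q_8;\bbF_4)$, so $h^2$ restricts nontrivially to $Q_8$. By Theorem~\ref{thm:formula}, $c(x)=1$ if and only if $f(\Res x)$ has nonzero image in $H^2(Q_8;\bbF_4)$. The map to this group factors through the $2$-line of $\tmf$, and it sends $\nu^2\Delta^{2l}$ to a unit multiple of $h^2$. Hence $c(x)=1$ if and only if $s\equiv6\pmod{48}$ and $\Res x$ maps to a generator of $\pi_s\tmf$.

Every $c_4$-power torsion class outside the stems $24i+3$ is in the $\tmf$-Hurewicz image \cite[Theorem~1.2]{BMQ}. Lemma~\ref{lem:lift} then gives the required classes $x$.

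\item \textbf{Heights $n\geq3$.} Here $s=2t-2$ with $t=(k-1)(2^n-1)+1$, so Lemma~\ref{lem:twoline} applies. If $k=2$, then $t=2^n$, and Theorem~\ref{thm:formula} shows that $c(x)$ is the Kervaire invariant of $\Res x$. Classes of Kervaire invariant one in stem $2^{m+1}-2$ exist exactly for $m\leq6$ (see \cite{HHR,LWX} and the references there). With Lemma~\ref{lem:lift}, this gives the last row of Table~\ref{table}.

Suppose that $k>2$ and $c(x)=1$, so that $f_n(\Res x)\neq0$. If $t=2^m$, then $m\leq6$, and $m$ is a proper multiple of $n$. So $n=3$ and $s=126$. Otherwise $n=3$ and $s=9\cdot8^i-2$. In both cases $(s,w)$ is exceptional.
\end{itemize}
This proves (1)--(3), and (4) follows from Corollary~\ref{cor:top}.
\end{proof}

Corollary~\ref{cor:integer} is the case $w=0$, since none of the exceptional stems is congruent to $14$ modulo $32$. We also obtain the corresponding statement for the truncations.

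\begin{cor}
Let $m\geq1$. In coweights $1$ and $2$ modulo $4$, the Hurewicz image of $BP_\bbR\langle m\rangle$ is the part of $\im(\iota)$ of height at most $m$. In particular, in these coweights $BP_\bbR\langle6\rangle$ detects every class that $MU_\bbR$ detects, and $BP_\bbR\langle5\rangle$ does not.
\end{cor}

\begin{proof}
The classes $2\tau^{2j}$ are detected by restriction. A monomial of height $1\leq n\leq m$ is nonzero in $E\bbR(n)$ \cite{HK}, and hence in $BP_\bbR\langle m\rangle$. A monomial of height $n>m$ in these coweights has $k\geq2$. So it is divisible by $\vb_n$ in $\pi_\star BP_\bbR$, and it maps to zero.
\end{proof}

\section{Restrictions on \texorpdfstring{$C_2$}{C2}-equivariant \texorpdfstring{$v_n$}{vn}-periodicity}\label{sec:periodic}

We prove Theorem~\ref{thm:periodic} in two steps. A lift of $x$ to a type $n$ complex must support a long $\rho$-tower, and such a tower cannot pass through a weight congruent to $1$ modulo $2^{n+1}$.

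Fix $n\geq1$, and again put $N=2^{n+1}-2$ and $R=M[\vb_n^{-1}]$. Let $E=E\bbR(n)$ be the Real Johnson--Wilson spectrum, regarded as an $R$-module with a unit $R\to E$. Since $\rho^{N+1}=0$ in $R$, all $R$-modules are Borel complete.

\subsection{A long \texorpdfstring{$\rho$}{rho}-tower}
Let $\Gamma M$ be the smash product over $M$ of the fibers of the maps $M\to M[\vb_i^{-1}]$ for $0\leq i<n$. For an $M$-module $X$, put $\Gamma X=\Gamma M\wedge_MX$, and let $\varepsilon\colon\Gamma X\to X$ be the natural map.

The boundary map of $M/\vb_i$ factors through the fiber of $M\to M[\vb_i^{-1}]$. So the smash product of the classes $\kappa_0,\dots,\kappa_{n-1}$ of Lemma~\ref{lem:transfer} defines a class $\gamma\in\pi_\star\Gamma M$ with
\[
\varepsilon(\gamma)=\prod_{i<n}\rho^{2^{i+1}-1}=\rho^{N-n}.
\]
The two maps $\varepsilon\wedge1$ and $1\wedge\varepsilon$ from $\Gamma M\wedge_M\Gamma M$ to $\Gamma M$ are homotopic, because $\Gamma$ is a colocalization. Hence
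\begin{equation}\label{eq:swap}
\rho^{N-n}\cdot y=\gamma\cdot\varepsilon(y)\qquad\text{for all } y\in\pi_\star\Gamma E .
\end{equation}

Real chromatic quotients of this kind were used by Hu and Kriz \cite{HK2} to restrict the survival of Greek letter elements. We need only the following fact.

\begin{lemma}\label{lem:tower}
The image of $\rho^N\gamma$ in $\pi_\star\Gamma E$ is nonzero.
\end{lemma}

\begin{proof}
The underlying homotopy of $\Sigma^n\Gamma E$ is $D_0=E(n)_*/(v_0^\infty,\dots,v_{n-1}^\infty)$. Let $D_i\subseteq D_0$ be the submodule annihilated by $I_i$. For $i<n$, multiplication by $v_i$ is surjective on $D_i$ with kernel $D_{i+1}$.

Consider the homotopy fixed point spectral sequence of $\Sigma^n\Gamma E$, as a module over that of $M$. The elements of $D_i\tau^{2^i-1}$ are permanent cycles. Indeed, they detect the products of $\kappa_0\cdots\kappa_{i-1}$ with classes of Chow degree zero in $E/(\vb_i^\infty,\dots,\vb_{n-1}^\infty)$. For $i<n$, the elements of $D_i\tau^{2^i-1}\cdot\tau^{2^{i+1}j}\rho^e$ are then permanent cycles as well, since $D_i=v_iD_i$ and $\vb_i\tau^{2^{i+1}j}$ is a permanent cycle. Put
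\[
T_i=D_i\tau^{2^i-1}[\tau^{\pm2^i},\rho].
\]

We claim that for $1\leq i\leq n$, the page $E_{2^{i+1}-1}$ is the direct sum of $T_i$ and a group of permanent cycles. Since $D_0$ is $2$-divisible, $E_2=E_3=T_1\oplus D_0[\tau^{\pm2}]$, which is the case $i=1$. Let $i<n$. By Proposition~\ref{prop:HK} and the Leibniz rule, $d_{2^{i+1}-1}$ acts on $T_i$ by
\[
D_i\tau^{2^i-1}\cdot\tau^{2^{i+1}j+2^i}\rho^e\xrightarrow{\ v_i\ }D_i\tau^{2^i-1}\cdot\tau^{2^{i+1}j}\rho^{e+2^{i+1}-1}.
\]
The kernels of these maps form $T_{i+1}$, and the other surviving classes are permanent cycles. By the Leibniz rule, $T_{i+1}$ supports no differential before $d_{2^{i+2}-1}$. This proves the claim.

The class $\rho^N\gamma$ is represented by $\tau^{2^n-1}\rho^N/(v_0\cdots v_{n-1})\in T_n$, which is nonzero on $E_{N+1}$. It has filtration $N$, so no later differential can hit it.
\end{proof}

\subsection{A forbidden weight}
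The next argument uses a second copy of $C_2$ and the Real Thom isomorphism, as in the study of stunted projective spectra in \cite{LLQ,Bal}.

\begin{lemma}\label{lem:weight}
Let $Y$ be a finite spectrum of type at least $n$ with trivial action. If $w\equiv1\pmod{2^{n+1}}$, then the Hurewicz map $\pi_{s,w}Y\to\pi_{s,w}(E\wedge Y)$ is zero.
\end{lemma}

\begin{proof}
Let $Q$ be a group of order two with sign representation $\xi$. We work with Borel $C_2\times Q$-spectra, and let $Q$ act trivially on $R$, $E$, and $Y$. Let $y\in\pi_{s,w}Y$. Pulling $y$ back along the multiplication $C_2\times Q\to C_2$ gives a map
\[
S^0\longrightarrow S^{-(s-w)-w\sigma\xi}\wedge Y,
\]
which recovers $y$ when the action of $Q$ is forgotten.

The Thom isomorphism for the Real line bundle $\xi\otimes\mathbb C=\xi+\sigma\xi$ over $BQ$ gives
\[
R\wedge S^{-w\sigma\xi}\simeq R\wedge S^{w(\xi-1)-w\sigma}.
\]
Kitchloo and Wilson \cite[Theorem~1.4]{KW} show that $2^{n+1}$ times any virtual real bundle has a Thom class in $E^{hC_2}$-cohomology. This gives an equivariant map $R\wedge S^{(w-1)(\xi-1)}\to E$, which becomes the unit when the action of $Q$ is forgotten. Let $F=(\Sigma^{-s,-w}E\wedge Y)^{hC_2}$, with trivial $Q$-action. Composing these maps, we find that the Hurewicz image of $y$ lies in the image of the forgetful map
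\begin{equation}\label{eq:forget}
\pi_0(S^{\xi-1}\wedge F)^{hQ}\longrightarrow\pi_0F .
\end{equation}

Both $F$ and $F^{tQ}$ are smash products of $Y$ with $E(n)$-local spectra, so they are $K(n)$-local. By $K(n)$-local Tate vanishing \cite{HS}, it follows that $F^{tQ}=0$. Hence the transfer $F\to F^{hQ}\simeq F\wedge BQ_+$ is split injective. The cofiber sequence $S^{\xi-1}\to Q_+\to S^0$ shows that the image of \eqref{eq:forget} is the kernel of this transfer, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Any map $Z\wedge Y\to S^{0,0}$ factors through the evaluation map $DY\wedge Y\to S^0$. So, after replacing $Y$ by $DY\wedge Y$, we may assume that $x$ is the image of a class $y\in\pi_{s,w}Y$ under a nonequivariant map $Y\to S^0$. For $i<n$, the $R$-module $(E\wedge Y)[\vb_i^{-1}]$ has contractible underlying spectrum, so it is zero. Thus $\Gamma(E\wedge Y)\simeq E\wedge Y$, and $E\wedge Y\to E$ lifts to $\Gamma E$. Let $y'\in\pi_{s,w}\Gamma E$ be the image of $y$.

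By Lemmas~\ref{lem:gap} and~\ref{lem:Hu}, the image of $\rho^{N-e}x$ in $\pi_\star R$ is $\vb_n^{\,k}\tau^{2^{n+1}j}\rho^N$. By \eqref{eq:swap} and Lemma~\ref{lem:tower},
\[
\rho^{2N-n-e}\,y'=\vb_n^{\,k}\tau^{2^{n+1}j}\rho^N\gamma\neq0 .
\]
Since $\rho^{N+1}=0$ in $R$, we get $e\geq N-n$.

It also follows that $\rho^{i-e}y$ has nonzero image in $\pi_\star(E\wedge Y)$ for $N\leq i\leq2N-n$. Put $c=s-w$. The bidegree of \eqref{eq:monomial} satisfies $w\equiv c-e\pmod{2^{n+1}}$, so the weight of $\rho^{i-e}y$ is congruent to $c-i$. By Lemma~\ref{lem:weight}, $c$ is not congruent to any of
\[
-1,\ 0,\ 1,\ \dots,\ N-n-1\pmod{2^{n+1}} .
\]
The remaining residues are $-r$ for $2\leq r\leq n+2$.

If $n=2$ and $r=3$, then $c\equiv1\pmod4$. Theorem~\ref{thm:image} shows that no monomial of height two occurs in these coweights.

Finally, let $n\geq3$. The map $Y\to S^0$ factors through
\[
\Sigma^{-3}S^0/(2^\infty,v_1^\infty,v_2^\infty)\longrightarrow S^0,
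\]
which is a composite of three maps that vanish in $BP$-homology. So $\Res x$ has Adams--Novikov filtration at least $3$. By Corollary~\ref{cor:top}, we must have $k\equiv0,1\pmod4$. Since $r\equiv-c\equiv k\pmod4$, this completes the proof.
\end{proof}

\begin{rmk}\label{rmk:sharp}
At height one, the residues $r=2$ and $r=3$ are realized by $\eta^2$ and $\eta$. At height two, $r=2$ and $r=4$ are realized by $\nu^2$ and $\bar\kappa$. These two classes factor through $M(8,v_1^8)$ \cite{BMQ} and are detected at height two \cite{MR,LSWX}. The hypothesis on $x$ cannot be dropped, as the transfers of Lemma~\ref{lem:transfer}(1) show for $n\geq2$. Theorem~\ref{thm:periodic} also makes no claim about families built from $C_2$-complexes whose geometric fixed points have type less than $n$.
\end{rmk}

\end{document}
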